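\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathcal D}

\title[Exact differentials and Bergman kernel variation]{Exact differentials, Bergman kernel variation and the Suita defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20; Secondary 30C40, 30C85}
\keywords{Bergman kernel, exact differentials, Green function, Suita inequality}

\begin{document}
\begin{abstract}
Deng, Huang and Liu used periods to bound the second derivative of the Bergman kernel along the Green sublevels of a smooth plane domain. We strengthen their inequality, both for evaluation matrices and for the kernel at the pole, and prove it on every Greenian plane domain. At the pole the new bound can exceed theirs by an arbitrarily large factor. It is within a factor $4/3$ of the best bound in the same quantities, over the whole range of their values, and it is optimal on two of the three sides of that range. We also show that the Suita defect controls the period part of the kernel at each deeper level, with the optimal dependence on the depth.
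\end{abstract}
\maketitle

\section{Introduction}
The Bergman kernel of a plane domain is the sum of an exact part and a period part. Deng, Huang and Liu \cite{DHL} recently showed that the period part forces curvature along the sublevels of the Green function. The exact part is constrained as well, because its primitive obeys a Schwarz lemma. We combine the two constraints, and test the result on a family of lemniscate domains.

Let $D\subset\mathbb C$ be any domain with a Green function. Fix $q\in D$, write $g_D(z,q)=-\log|z-q|-\log c_0+o(1)$ near $q$, and put
\[
\Phi=-g_D(\cdot,q),\qquad D_t=\{\Phi<t\},\qquad c_t=e^{-t}c_0,\qquad t\le0 .
\]
Thus $D_0=D$, and $c_t$ is the capacity of $D_t$ at $q$. A level $t<0$ is regular if it is not a critical value of $\Phi$.

We give $A^2(D_t)$ the inner product $\langle f,h\rangle=\frac1\pi\int f\bar h\,dA$, so our kernels are $\pi$ times the usual ones. A function in $A^2$ is exact if it has a single-valued primitive. We write $f=f_e+f_n$, where $f_e$ is the orthogonal projection of $f$ on the exact functions.

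\subsection{The curvature estimate}
Take independent functionals $L_1,\dots,L_d$, each a finite combination of values and derivatives at fixed points. For those $t<0$ for which $D_t$ contains these points, let $k_j\in A^2(D_t)$ represent $L_j$, and set
\[
M_{ij}=\langle k_j,k_i\rangle,\qquad M^e_{ij}=\langle (k_j)_e,(k_i)_e\rangle .
\]
Primes on these quantities denote derivatives in $t$. The main theorem of \cite{DHL} states that
\begin{equation}\label{old}
M''\succeq2M'(M+M^e)^{-1}M'
\end{equation}
at the regular levels of a bounded smooth domain. This is the case $\theta=0$ of our first result.

\begin{maintheorem}\label{main:matrix}
For every Greenian $D$, the matrix $M$ is $C^1$ and $M'$ is locally absolutely continuous. For almost every $t$ we have $-M'\succeq2M^e$ and, for all $0\le\theta\le1$,
\begin{equation}\label{matrix}
M''\succeq16\theta(1-\theta)M^e+(M'+4\theta M^e)\Bigl(M^e+\frac{M-M^e}{2-\theta}\Bigr)^{-1}(M'+4\theta M^e).
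\end{equation}
If $D$ is bounded and smooth, these inequalities hold at every regular level.
\end{maintheorem}

The choice $\theta=\frac12$ gives $M''\succeq4M^e$, which does not follow from \eqref{old}. Absolute continuity was proved in \cite{DHL} for complete jets at $q$ on smooth domains. For an irregular domain the sublevels can have infinitely many holes, and Theorem~\ref{main:matrix} shows that the curvature still has no singular part.

More is true for evaluation at the pole. Let $K_t$ and $K^e_t$ be the full and exact kernels of $D_t$ at $(q,q)$, and put
\[
x=\frac{K^e}{K},\qquad\lambda=-\frac{K'}K,\qquad
\Psi(x,\lambda)=\frac{2\lambda^2}{1+x}+\frac{4x}{1-x^2}\,(1+x-\lambda)_+^2 .
\]
The first term of $\Psi$ is the bound \eqref{old}. The second is read as zero when $x=1$.

\begin{maintheorem}\label{main:pole}
For every Greenian $D$ and almost every $t<0$, we have $2x\le\lambda\le2$ and
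\begin{equation}\label{pole}
K''\ge\Psi(x,\lambda)\,K .
\end{equation}
If $D$ is bounded and smooth, this holds at every regular level, with equality in \eqref{pole} if and only if $D_t$ is simply connected.
\end{maintheorem}

To measure what is left, let $\Psi_*(x,\lambda)$ be the lower limit of $K''/K$ over all smooth domains, poles and regular levels for which $(K^e/K,-K'/K)$ tends to $(x,\lambda)$. It is the best lower semicontinuous bound in these two variables.

\begin{maintheorem}\label{main:sharp}
On the whole triangle $0\le x<1$, $2x\le\lambda\le2$,
\[
\Psi\le\Psi_*\le\tfrac43\Psi .
\]
On the two sides $x=0$ and $\lambda=2x$ we have $\Psi_*=\Psi$.
\end{maintheorem}

On the side $\lambda=2x$ the optimal bound is $4x$, whereas \eqref{old} gives $8x^2/(1+x)$. So \eqref{old} is not optimal up to any constant. The new term in $\Psi$ vanishes for $\lambda\ge1+x$. We have not determined $\Psi_*$ exactly away from the two sides above.

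\subsection{The Suita defect and stability}
In our normalization the Suita inequality reads $K_t\ge c_t^2$. Put $F(t)=\log(K_t/c_t^2)$ and $\rho=(K-K^e)/(K+K^e)$. For smooth domains, the scalar case of \cite[Theorem~6.3]{DHL} says that $F(t)\le\varepsilon$ implies
\[
\int_{-\infty}^{t-\delta}\rho\le\frac{\varepsilon}{4\delta-2\varepsilon},\qquad\delta>\varepsilon/2 .
\]
We replace this by an estimate at a single level.

\begin{maintheorem}\label{main:stability}
For every Greenian $D$, every $t\le0$ and every $\delta>0$,
\begin{equation}\label{stab}
K_t-c_t^2\ge\frac1{200}\Bigl(\frac1{1+2\delta}-e^{-2\delta}\Bigr)\bigl(K_{t-\delta}-K^e_{t-\delta}\bigr).
\end{equation}
There is no $\delta$ for which $200$ can be replaced by a number less than $1$.
\end{maintheorem}

Dividing by $c_t^2$ gives
\[
\rho(t-\delta)\le200\,\bigl(e^{F(t)}-1\bigr)\frac{1+2\delta}{e^{2\delta}-1-2\delta}.
\]
For $\delta\ge1$ the integral above is therefore $O\bigl((e^\varepsilon-1)\,\delta e^{-2\delta}\bigr)$. The constant $200$ has not been optimized. Unlike the estimate of \cite{DHL}, Theorem~\ref{main:stability} does not cover higher jets.

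\subsection{Earlier work and the proof}
Convexity of $\log K_t$ is due to Maitani--Yamaguchi \cite{MY} and Berndtsson \cite{B}. Suita's conjecture \cite{Suita} was proved for plane domains by B{\l}ocki \cite{Bl}, and on Riemann surfaces, with its equality case, by Guan--Zhou \cite{GZ}. Its deduction from convexity is Lempert's idea; see \cite{BL}.

The closest work is \cite{DHL}. From it we take the observation that the period part of a harmonic gradient counts twice in the Dirichlet integral, the equality criterion for \eqref{old} at the pole, and the use of Harnack's inequality at critical levels.

Our additional tool is the holomorphic function $2A\Phi_z$, where $A$ is the primitive of an exact function. Its pairing with the first variation of the kernel can be computed, and its norm is at most that of $A'$. The inequalities behind this are classical: the area inequality of Alexander--Taylor--Ullman \cite{ATU}, in Kobayashi's form \cite{Ko}, and an inequality of Saitoh \cite{Sa}. The bound $K^e\le c^2$ is also classical; compare \cite{AB}. We include a short common proof. In our examples many small holes act as a potential, the effect studied by Cioranescu--Murat \cite{CM}.

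Section~\ref{sec:var} records the variation formulas. Sections~\ref{sec:scalar} and~\ref{sec:matrix} prove the inequalities at regular levels, and Section~\ref{sec:crit} removes the regularity assumptions. Stability is proved in Section~\ref{sec:stab}, and the examples are in Section~\ref{sec:ex}.

\section{Variation at regular levels}\label{sec:var}
In Sections~\ref{sec:var}--\ref{sec:matrix}, $D$ is bounded and smooth and $t$ is regular. There are finitely many critical levels, each $D_t$ is connected with Green function $t-\Phi$ at $q$, and $D_t$ is simply connected for very negative $t$.

Put $W'=2\Phi_z$. This function is holomorphic except for a simple pole of residue $1$ at $q$. Near a noncritical point, $W=\Phi+i\vartheta$ is a conformal coordinate in which $D_t$ is a half-plane. We write $\partial_\Phi$ for the derivative at fixed $\vartheta$. The measure $d\omega_t=d\vartheta/2\pi$ on $\partial D_t$ is the harmonic measure at $q$, and $\|\cdot\|_\omega$ is its $L^2$ norm. Set
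\[
\D(h)=\|h_z\|^2+\|h_{\bar z}\|^2=\frac1{2\pi}\int_{D_t}|\nabla h|^2\,dA .
\]
Let $f$ be holomorphic and $h$ harmonic, both smooth on $\overline{D_t}$. Stokes' theorem gives
\begin{equation}\label{pair}
\langle h_z,f\rangle=\int h\,\overline{(f/W')}\,d\omega_t,\qquad
\int\bar h\,\partial_\Phi h\,d\omega_t=\D(h).
\end{equation}
For $f$ and a smooth $\varphi$ independent of $t$,
\begin{equation}\label{coarea}
\frac d{dt}\|f\|^2_{D_t}=2\|f/W'\|_\omega^2,\qquad
\frac d{dt}\int\varphi\,d\omega_t=\int\partial_\Phi\varphi\,d\omega_t .
\end{equation}
If $\varphi$ vanishes near $q$, then
\begin{equation}\label{flux}
\int\varphi\,d\omega_t=\frac1{2\pi}\int_{D_t}\nabla\varphi\cdot\nabla\Phi\,dA .
\end{equation}
In particular, such integrals extend continuously to critical levels.

Fix $\xi\in\mathbb C^d\setminus\{0\}$. The functional $L=\sum\bar\xi_jL_j$ has representer $k=\sum\xi_jk_j$. We use the notation
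\[
K=\xi^*M\xi=\|k\|^2,\qquad E=\|k_e\|^2,\qquad N=K-E,\qquad I=-\tfrac12K',\qquad J=\tfrac14K''.
\]
For evaluation at $q$ these are $K=K_t$ and $E=K_t^e$. Define
\[
\gamma(z)=2\,\overline{L\bigl[w\mapsto\partial_wg_{D_t}(z,w)\bigr]} .
\]
This function vanishes on $\partial D_t$ and is harmonic off the evaluation points, where its singular parts do not depend on $t$. Schiffer's formula for the Bergman kernel gives $\gamma_z=-k$. Let $u$ be the harmonic extension to $D_t$ of $(k/W')|_{\partial D_t}$, and put $a=u_z$.

\begin{lemma}[Variation formulas]\label{lem:var}
With a dot for the $t$-derivative at fixed $z$, we have $\dot k=-2a$. On $\partial D_t$,
\begin{equation}\label{bdry}
\partial_\Phi\gamma=-2u,\qquad\dot u=-2\partial_\Phi u .
\end{equation}
Moreover,
\begin{equation}\label{IJ}
I=\langle a,k\rangle=\|u\|_\omega^2,\qquad J=\D(u).
\end{equation}
\end{lemma}
\begin{proof}
These are Hadamard's formulas. Near a regular level the Green function is $C^2$ in $t$, together with all its spatial derivatives up to the boundary \cite[Proposition~2.1]{DHL}.

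On the boundary $\partial_\vartheta\gamma=0$, so $k=-\frac12W'\partial_\Phi\gamma$. Also $\partial_\Phi^2\gamma=-\partial_\vartheta^2\gamma=0$ there. Differentiating the boundary condition $\gamma=0$ once and twice gives $\dot\gamma=2u$ and $\ddot\gamma=-2\partial_\Phi\dot\gamma$ on $\partial D_t$. Since $\dot\gamma$ is harmonic throughout $D_t$, it equals $2u$ there. This proves \eqref{bdry} and $\dot k=-2a$.

Finally $K=Lk$, so $K'=-2\langle u_z,k\rangle$ and $K''=-2\langle\dot u_z,k\rangle$. Apply \eqref{pair} to both expressions.
\end{proof}

\section{Primitives and scalar curvature}\label{sec:scalar}
\subsection{The period decomposition}
We use the following facts from \cite[Lemma~3.1]{DHL}. The orthogonal complement of the exact functions is spanned by the $z$-derivatives of the harmonic measures of the boundary components. Hence $f_e$ and $f_n$ are smooth on $\overline{D_t}$ when $f$ is. If $h$ is harmonic with finite energy, then $h_z$ and $\overline{h_{\bar z}}$ have period parts of equal norm. Consequently
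\begin{equation}\label{period}
\D(h)\ge\|h_z\|^2+\|(h_z)_n\|^2,\qquad\text{and in particular}\qquad J\ge\|a_e\|^2+2\|a_n\|^2 .
\end{equation}

\subsection{A Schwarz lemma}
\begin{lemma}[Primitives]\label{lem:schwarz}
Let $A$ be holomorphic on $D_t$ and smooth up to the boundary, with $A(q)=0$. Then $f=AW'$ is holomorphic, $f(q)=A'(q)$, and
\begin{equation}\label{schwarz}
\frac{|A'(q)|^2}{c_t^2}\le\|f\|^2\le\langle A',f\rangle=\|A\|_\omega^2\le\|A'\|^2 .
\end{equation}
The function $s\mapsto e^{-2s}\|A'\|^2_{D_s}$ is nondecreasing for $s\le t$. Furthermore,
\begin{equation}\label{key}
\langle a,f\rangle=\int u\bar A\,d\omega_t=\langle k,A'\rangle .
\end{equation}
\end{lemma}
\begin{proof}
The equalities in \eqref{schwarz} and \eqref{key} are cases of \eqref{pair}. Assume $A\not\equiv0$ and put $n(s)=\|f\|^2_{D_s}$. At regular $s$, \eqref{pair} and \eqref{coarea} give
\[
n'=2\|A\|_\omega^2=2\langle A',f\rangle_{D_s},\qquad n''=4\|A'\|^2_{D_s}.
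\]
The area integrals are continuous in $s$, so $n$ is $C^2$. By Cauchy--Schwarz $(n')^2\le nn''$, so $\log n$ is convex. As $s\to-\infty$, we have $e^{-2s}n(s)\to|A'(q)|^2/c_0^2$. A convex function that is bounded above near $-\infty$ is nondecreasing, and this applies to $\log n-2s$. The first two inequalities in \eqref{schwarz} follow. The last follows from $\|A\|_\omega^4\le\|A'\|^2\|f\|^2\le\|A'\|^2\|A\|_\omega^2$.

At each regular $s$, \eqref{pair} and \eqref{schwarz} give
\[
\|A'\|^2\le\|A\|_\omega\|A'/W'\|_\omega\le\|A'\|\,\|A'/W'\|_\omega .
\]
By \eqref{coarea}, the derivative of $\|A'\|_{D_s}^2$ is at least $2\|A'\|_{D_s}^2$.
\end{proof}

Take $A'=k_e$ in \eqref{key}. Then $E\le\|u\|_\omega\|A\|_\omega\le\sqrt{IE}$, so
\begin{equation}\label{first}
I\ge E .
\end{equation}
For evaluation at $q$, $E$ is the maximum of $|A'(q)|^2/\|A'\|^2$. The lemma therefore also gives
\begin{equation}\label{exact}
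K_t^e\le c_t^2,\qquad e^{2t}K_t^e\ \text{ is nonincreasing over the regular levels.}
\end{equation}

\subsection{The scalar curvature bound}
\begin{proposition}[Curvature at the pole]\label{prop:pole}
Let $L$ be evaluation at $q$. For $0\le\beta\le1$,
\begin{equation}\label{linear}
J\ge E+2\beta(I-E)-\tfrac12\beta^2N .
\end{equation}
Inequality \eqref{pole} holds, with equality exactly when $D_t$ is simply connected.
\end{proposition}
\begin{proof}
By \eqref{period}, every $y\in A^2(D_t)$ satisfies
\begin{equation}\label{dual}
J\ge2\Re\langle a,y\rangle-\|y_e\|^2-\tfrac12\|y_n\|^2 .
\end{equation}
Multiples of $k$ give $J\ge2I^2/(K+E)$, which is \eqref{old}.

Now let $A'=k_e$, $A(q)=0$, $f=AW'$ and $Y=\|A\|_\omega^2$. Lemma~\ref{lem:schwarz} gives
\begin{equation}\label{gram}
\langle a,f\rangle=E,\qquad\langle f,k\rangle=f(q)=E,\qquad\langle f,k_e\rangle=Y,\qquad\|f\|^2\le Y\le E .
\end{equation}
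For $y=\beta k+(1-\beta)f$ we get $\langle a,y\rangle=\beta I+(1-\beta)E$ and
\begin{align*}
\|y_e\|^2+\tfrac12\|y_n\|^2
&\le\beta^2\bigl(E+\tfrac12N\bigr)+\beta(1-\beta)(E+Y)+(1-\beta)^2\|f\|^2\\
&\le E+\tfrac12\beta^2N .
\end{align*}
Substitution in \eqref{dual} proves \eqref{linear}.

If $\lambda\ge1+x$, then \eqref{pole} is \eqref{old}. In this case equality holds if and only if $D_t$ is simply connected, by \cite[Theorem~3.7]{DHL}.

If $\lambda<1+x$, then $E\le I<E+N/2$ by \eqref{first}, so $D_t$ is multiply connected. Taking $\beta=2(I-E)/N\in[0,1)$ gives
\[
J\ge E+\frac{2(I-E)^2}{N}=\frac{2I^2}{K+E}+\frac{E\,(K+E-2I)^2}{K^2-E^2},
\]
which is \eqref{pole}. Equality would force $\|f\|^2=Y=E$, and hence $f=k_e$ by \eqref{gram}. Then $A'=AW'$, so $|A|$ is a constant multiple of $e^\Phi$. Thus $A$ would be a proper map onto a disk with a single simple zero, hence conformal. This is impossible.
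\end{proof}

\section{The matrix curvature estimate}\label{sec:matrix}
For a general functional the value of $\langle f,k\rangle$ in \eqref{gram} is not known. We use \eqref{key} differently.

\begin{proposition}[Matrix bound]\label{prop:matrix}
At every regular level, $-M'\succeq2M^e$ and \eqref{matrix} holds.
\end{proposition}
\begin{proof}
The first assertion is \eqref{first}. For $A$ and $f$ as in Lemma~\ref{lem:schwarz}, \eqref{schwarz} gives $\|2f-A'\|\le\|A'\|$. Hence, by \eqref{key},
\[
|\langle2k-a,A'\rangle|=|\langle a,2f-A'\rangle|\le\|a\|\,\|A'\| .
\]
Choose $A'=2k_e-a_e$. Then $\|2k_e-a_e\|\le\|a\|$, that is,
\[
\|a_n\|^2\ge4E-4\Re\langle a_e,k_e\rangle .
\]
Apply this to the portion $\theta\|a_n\|^2$ of the bound \eqref{period}. With $y=a-2\theta k_e$ we obtain
\[
J\ge4\theta(1-\theta)E+\|y_e\|^2+(2-\theta)\|y_n\|^2 .
\]
For the norm $\|y_e\|^2+(2-\theta)\|y_n\|^2$, the functional $L_j$ is represented by $(k_j)_e+(k_j)_n/(2-\theta)$. These vectors have Gram matrix $G=M^e+(M-M^e)/(2-\theta)$. Projection on their span shows that the squared norm of $y$ is at least $\eta^*G^{-1}\eta$, where $\eta_j=L_jy$. Since $\dot k=-2a$, we have $\eta=-\frac12(M'+4\theta M^e)\xi$. Multiplying by $4$ gives \eqref{matrix} on the vector $\xi$.
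\end{proof}

\section{Critical levels and arbitrary domains}\label{sec:crit}
Let $D$ be Greenian, with an exhaustion by bounded smooth domains $D^n$. Their Green functions increase to $g_D$ \cite[Section~4.4]{R}, so $D^n_t\uparrow D_t$. In particular $D_t$ is connected, with Green function $t-\Phi$. A normal family argument in the extremal problem $\sup|Lf|^2/\|f\|^2$ gives
\begin{equation}\label{conv}
M_n(t)\to M(t),\qquad M_n^e(t)\to M^e(t),
\end{equation}
since locally uniform limits of exact functions are exact. The same argument shows that $M$ and $M^e$ are continuous from the left.

Theorems~\ref{main:matrix} and~\ref{main:pole} are local in $t<0$ and conformally invariant, and $D_t$ omits an open set. After replacing $D$ by a sublevel and applying a M\"obius map, we may therefore assume that $D$ is bounded.

Fix $t_1<t_2<0$ and domains $U_0\Subset U_1\Subset D_{t_1}$ containing $q$ and the evaluation points. Below, $t\in[t_1,t_2]$, the index $n$ is large, and $\gamma,k,u,\omega_t$ refer to $D^n_t$. If $D$ is smooth, we also allow $D^n=D$.

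\subsection{Local Green estimates}
\begin{lemma}[Uniform bounds]\label{lem:bounds}
There is a constant $B$ such that $|u|\le B$ at all regular levels. Every point of $D$ that is not a critical point of $\Phi$ has a neighborhood on which $\nabla u$ is bounded, uniformly in $n$ and $t$.
\end{lemma}
\begin{proof}
For $z\in D^n_t\setminus U_1$, the function $g_{D_t^n}(z,\cdot)$ is positive and harmonic on $U_1$, with value $t-\Phi_n(z)$ at $q$. Harnack's inequality and interior estimates give
\begin{equation}\label{harnack}
g_{D^n_t}(z,w)\le C\,(t-\Phi_n(z))\quad(w\in U_0),\qquad|\gamma(z)|\le2B\,(t-\Phi_n(z)).
\end{equation}
By \eqref{bdry} and the maximum principle, $|u|\le B$. This settles the gradient bound at points of $D_{t_1}$.

Near any other noncritical point, the coordinates $W_n$ converge to $W$ on a fixed neighborhood, and $D_t^n$ is the half-plane $\Re W_n<t$. On a disk of the chart centered on the line $\Re W_n=t$, reflection extends $\gamma$ to a bounded harmonic function. So $k/W_n'=-\partial\gamma/\partial W_n$ is holomorphic and bounded on the concentric disk of half the radius. The bounded harmonic function $u-k/W_n'$ vanishes on the line and can also be reflected. Interior estimates now bound $\nabla u$, both near the line and away from it.
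\end{proof}

\begin{lemma}[Continuation through critical levels]\label{lem:crit}
Let $D$ be smooth and $\chi\in C^\infty(\mathbb C)$. Then $\int\chi|u|^2d\omega_t$ extends continuously to critical $t$. The function $K$ is $C^1$, and $K'$ is absolutely continuous on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
For $s<t$, \eqref{harnack} and the maximum principle give
\[
0\le g_{D_t}-g_{D_s}\le C(t-s)\quad\text{on }D_s\times U_0 .
\]
Hence $K$ is continuous in $t$, and so is $\gamma$, locally uniformly off the evaluation points.

Let $t$ tend to a critical value from either side. Near a noncritical point of the limiting level, the reflected functions $\gamma$ are uniformly bounded, so they converge with all derivatives. By \eqref{bdry}, the boundary values of $u$ converge uniformly there. By \eqref{flux}, a disk of radius $r$ about a critical point has $\omega_t$-measure $O(r)$, uniformly in $t$. Since $u$ is bounded, the first assertion follows.

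The case $\chi=1$ shows that $K$ is $C^1$. Off a finite set $K'$ is $C^1$ with $K''\ge0$, so $K'$ is absolutely continuous.
\end{proof}

\subsection{Absence of singular curvature}
\begin{lemma}[Uniform integrability]\label{lem:ui}
The functions $K_n''$ are uniformly integrable on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of $\overline{D_{t_2}}\cap\partial D$ and the critical points of $\Phi$ in $\overline{D_{t_2}}\cap D$. The Green function tends to zero at all boundary points outside a polar set, and its critical points are isolated in $D$. So $\Sigma$ is compact and polar.

Choose $t_0<t_1$ such that $\overline{D_{t_0}}$ misses $\Sigma$. A compact polar set has zero Dirichlet capacity. Given $\varepsilon>0$, we can thus find a smooth $0\le\chi\le1$ that equals $1$ near $\Sigma$, vanishes on $D_{t_0}$, and has $\int|\nabla\chi|^2dA<\varepsilon^2$.

At regular levels, \eqref{coarea}, \eqref{bdry} and Green's formula give
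\begin{align*}
\frac d{dt}\int\chi|u|^2d\omega_t
&=\int\bigl(|u|^2\partial_\Phi\chi-\chi\,\partial_\Phi|u|^2\bigr)\,d\omega_t\\
&=\int|u|^2\partial_\Phi\chi\,d\omega_t-\frac1{2\pi}\int_{D^n_t}\bigl(2\chi|\nabla u|^2+\nabla\chi\cdot\nabla|u|^2\bigr)\,dA .
\end{align*}
Integrate in $t$, using Lemma~\ref{lem:crit} at the critical levels and \eqref{flux} at $t_1$. This yields
\[
\int_{t_1}^{t_2}\!\!\int_{D_t^n}\chi|\nabla u|^2\,dA\,dt\le
\frac{B^2}2\int_{\{t_0<\Phi_n<t_2\}}|\nabla\chi||\nabla\Phi_n|\,dA
+B\int_{t_1}^{t_2}\!\!\int_{D^n_t}|\nabla\chi||\nabla u|\,dA\,dt .
\]
The integral of $|\nabla\Phi_n|^2$ over $\{t_0<\Phi_n<t_2\}$ is $2\pi(t_2-t_0)$. Also
\[
\int_{t_1}^{t_2}\!\!\int_{D^n_t}|\nabla u|^2\,dA\,dt=\frac\pi2\int_{t_1}^{t_2}K_n''\,dt\le\pi B^2 .
\]
So the right side above is at most $C\varepsilon$, with $C$ independent of $n$ and $\varepsilon$.

The set $\overline{D_{t_2}}\cap\operatorname{supp}(1-\chi)$ is compact in $D$ and contains no critical point. By Lemma~\ref{lem:bounds}, $\int(1-\chi)|\nabla u|^2dA\le C_\varepsilon$ for large $n$. Thus $K_n''$ is the sum of a uniformly bounded function and a function of $L^1$ norm at most $C\varepsilon$.
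\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:matrix} and~\ref{main:pole}]
The functions $K_n'$ are uniformly bounded and, by Lemma~\ref{lem:ui}, uniformly absolutely continuous. With \eqref{conv}, this shows that $K_n\to K$ in $C^1[t_1,t_2]$ and that $K'$ is absolutely continuous. Polarization in $\xi$ gives the same for $M$.

The inequality $-M'\succeq2M^e$ passes to the limit. Each of \eqref{matrix} and \eqref{linear} has the form $K_n''\ge R_n$, where the $R_n$ are uniformly bounded and converge pointwise. Integrate over a subinterval, let $n\to\infty$, and differentiate. Using countably many $\xi,\theta,\beta$, we obtain all these inequalities at almost every $t$. They imply \eqref{pole} as in Proposition~\ref{prop:pole}.

At the pole, \eqref{old} now shows that $\log K$ is convex. For very negative $t$ we have $K_t=c_t^2$. Hence
\begin{equation}\label{suita}
\lambda\le2,\qquad K_t\ge c_t^2 .
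\end{equation}
The assertions at regular levels are Propositions~\ref{prop:pole} and~\ref{prop:matrix}.
\end{proof}

The periods can be eliminated from the estimate.

\begin{corollary}[A bound without periods]
On every Greenian domain, for almost every $t$,
\[
(\log K_t)''\ge\lambda^2-2\bigl(\lambda-2+\sqrt2\bigr)_+^2 .
\]
In particular, $1/K_t$ is concave wherever $\lambda\le2-\sqrt2$.
\end{corollary}
\begin{proof}
Take $\beta=\min(\lambda,2-\sqrt2)$ in \eqref{linear} and write $N=K-E$. The coefficient of $E$ is $1-2\beta+\beta^2/2\ge0$. Dropping that term gives $K''/K\ge4\beta\lambda-2\beta^2$.
\end{proof}

By Theorem~\ref{main:sharp} with $x=0$, this bound is optimal for every $\lambda\le2-\sqrt2$.

\section{Period stability}\label{sec:stab}
We prove \eqref{stab}. By exhaustion and left continuity, we may assume that $D$ is bounded and smooth and that the levels $t$ and $t-\delta$ are regular. Throughout, $L$ is evaluation at $q$. Put
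\[
X=K-c^2,\qquad S=c^2-E,\qquad P=K-I,\qquad Q=J-2I+K .
\]
By \eqref{exact} and \eqref{suita}, the first three are nonnegative, and $N=X+S$. Taking $y=k$ in \eqref{dual} gives $Q\ge N/2$.

\subsection{Propagation of the defect}
The next estimate bounds the defect at a deep level by data at a single higher level. Its proof follows one fixed harmonic function with a pole through all the levels in between.

\begin{proposition}[Backward estimate]\label{prop:back}
Let $s<r<0$, with $r$ regular, and let $\tau\ge2$. Then
\[
X_s\le e^{4(r-s)/\tau}\,(X_r+P_r+\tau Q_r).
\]
\end{proposition}
\begin{proof}
Let $v=\gamma_r+u_r$ and $b=v_z=a_r-k_r$, where subscripts indicate the level. The function $b$ is holomorphic on $D_r$. For $t\le r$ define
\[
m(t)=\|b\|^2_{D_t},\qquad U(t)=\int|v|^2d\omega_t-2\Re b(q)-c_t^2 .
\]
Both extend continuously to critical levels, and $m(r)\le Q_r$ by \eqref{IJ}.

Fix a regular $t\le r$. The function $h=v-\gamma_t$ is harmonic on $D_t$, equals $v$ on $\partial D_t$, and has $h_z=k+b$. By \eqref{pair},
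\[
0\le\|h-u\|_\omega^2=\|h\|^2_\omega-2K-2\Re b(q)+I=U-X-P .
\]
Thus $U\ge X$, and $U(r)=X_r+P_r$.

Next, $\partial_\Phi v=\partial_\Phi h-2u$ on the boundary. Using \eqref{pair}, \eqref{coarea} and \eqref{period}, we find
\begin{align*}
U'&=2\D(h)-4\Re\langle h_z,k\rangle+2c^2\\
&\ge2\bigl(m-K+\|k_n+b_n\|^2\bigr)+2c^2\\
&\ge2S+2m+4\Re\langle k_n,b\rangle .
\end{align*}
Let $A,f,Y$ be as in \eqref{gram}. Then $k_n=(h-A)_z-b$, and \eqref{pair} and \eqref{coarea} give
\[
4|\langle(h-A)_z,b\rangle|\le4\|h-A\|_\omega\sqrt{m'/2}\le\tau m'+\frac2\tau\|h-A\|_\omega^2 .
\]
Therefore
\begin{equation}\label{Uprime}
(U+\tau m)'\ge2S-2m-\frac2\tau\|h-A\|_\omega^2 .
\end{equation}

By \eqref{pair} and \eqref{gram}, we have $\int h\bar A\,d\omega_t=E+\langle b,f\rangle$ and $\|k-f\|^2=K-2E+\|f\|^2\le N$. Since $b(q)=\langle b,k\rangle$, it follows that
\begin{align*}
\|h-A\|_\omega^2&=U+(c^2-2E+Y)+2\Re\langle b,k-f\rangle\\
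&\le U+S+m+N\le2(U+S+m).
\end{align*}
As $\tau\ge2$, \eqref{Uprime} now gives $(U+\tau m)'\ge-\frac4\tau(U+\tau m)$ off a finite set. Integrate from $s$ to $r$ and use $U(s)\ge X_s$.
\end{proof}

\subsection{Proof of the stability estimate}
We have $(e^{2t}X)'=2e^{2t}P$ and $(e^{2t}X)''=4e^{2t}Q$. For $s=t-\delta$, Taylor's formula reads
\begin{equation}\label{taylor}
X_t=e^{-2\delta}(X_s+2\delta P_s)+\int_0^\delta4\sigma e^{-2\sigma}Q_{t-\sigma}\,d\sigma .
\end{equation}
By \eqref{exact} and \eqref{suita}, $e^{2t}N_t$ is nondecreasing over the regular levels. Since $Q\ge N/2$, we obtain
\begin{equation}\label{short}
X_t\ge\delta^2e^{-2\delta}N_s .
\end{equation}
For $\delta\le2$ this proves \eqref{stab}, because then $e^{2\delta}-1-2\delta\le13\delta^2$.

Let $\delta>2$. Since $\int_{1/2}^14\sigma e^{-2\sigma}d\sigma>\frac14$, \eqref{taylor} provides a regular $r\in[t-1,t-\frac12]$ with $Q_r\le4X_t$. Applied between $r$ and $t$, it also gives $X_r+P_r\le e^2X_t$. Use Proposition~\ref{prop:back} between $s+1$ and $r$, with $\tau=4\delta-6\ge4(r-s-1)$:
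\[
X_{s+1}\le e\,(e^2+16\delta-24)X_t\le16e\delta X_t .
\]
Finally, \eqref{short} between $s$ and $s+1$ gives
\[
N_s\le e^2X_{s+1}\le16e^3\delta X_t\le200(1+2\delta)X_t .
\]
This proves \eqref{stab}.

\section{Lemniscate domains}\label{sec:ex}
It is convenient to place the pole at $\infty$, with local coordinate $1/z$. For $0<p<1$ put
\[
\Phi_n=-p\log|z|-\frac{1-p}n\log|z^n-1| .
\]
For a regular $T$, a M\"obius map takes $\{\Phi_n<T\}$ to a bounded smooth domain, whose Green function corresponds to $T-\Phi_n$. All our results thus apply to the sublevels $\Omega=\{\Phi_n<t\}$, with $c_t=e^{-t}$. The Bergman space consists of the square integrable holomorphic $f=O(z^{-2})$, and $Lf=\lim_{z\to\infty}z^2f$.

\subsection{The limiting kernels}
For $t>0$ write
\[
s=t/p,\qquad\kappa=\coth s,\qquad\mu=(1-p)/t .
\]

\begin{lemma}[Many small holes]\label{lem:limit}
As $n\to\infty$, the full and exact kernels of $\Omega$ at the pole tend to
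\begin{equation}\label{model}
K=\frac{\kappa-1+\mu}{\kappa+1+\mu},\qquad E=\frac{\kappa-1}{\kappa+1}=e^{-2s}.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=e^{-s}$, so that $r^2/(1-r^2)=(\kappa-1)/2$. The complement of $\Omega$ has a central part, lying between two disks about $0$ of radii $r+o(1)$. The rest lies between two sets of the form $|z^n-1|\le\exp(-(1+o(1))n/\mu)$. It is therefore covered by disks $B(\zeta,r_n)$, where $\zeta^n=1$ and $\log(1/r_n)\sim n/\mu$.

For the lower bounds, take $0\le\tau\le1$ and
\[
f=\frac1{z^2}\Bigl(1+\frac\tau{z^n-1}\Bigr),\qquad Lf=1 .
\]
On $\{|z^n-1|\ge\frac12\}$ use dominated convergence. On each of the $n$ remaining pieces use the coordinate $z^n-1$; together they contribute at most $2\tau^2/\mu+o(1)$. Thus
\[
\limsup\|f\|^2\le1+\frac{2(1-\tau)^2}{\kappa-1}+\frac{2\tau^2}\mu .
\]
The minimum in $\tau$ is $1/K$. For $\tau=0$ the function is exact and the bound is $1/E$.

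For the upper bounds, let $\varphi$ be Lipschitz, equal to a multiple of $1/z$ near $\infty$ and to $\bar z$ on $\partial\Omega$. Stokes' theorem gives $\langle f,\varphi_z\rangle=-Lf$, so the full kernel is at most $\|\varphi_z\|^2$. For the exact kernel it suffices that $\varphi-\bar z$ be locally constant on $\partial\Omega$.

In what follows $r$ is enlarged by $o(1)$ to cover the central hole. For $0\le\alpha\le1$, let $\varphi_0$ equal $\bar z$ on $|z|\le r$ and $\alpha/z$ on $|z|\ge1$, and be harmonic in between. Then
\[
\|(\varphi_0)_z\|^2\to\alpha^2+\tfrac12(\kappa-1)(1-\alpha)^2 .
\]
Let $\chi$ be the sum of the logarithmic cutoffs that equal $1$ on $B(\zeta,r_n)$ and vanish outside $B(\zeta,1/n)$. Then $\|\chi_z\|^2\to\mu/2$. The support of $\chi$ has area $O(1/n)$, and on it $|\bar z-\varphi_0|=1-\alpha+O(1/n)$. Hence $\varphi=\varphi_0+\chi(\bar z-\varphi_0)$ satisfies
\[
\|\varphi_z\|^2\to\alpha^2+\tfrac12(\kappa-1+\mu)(1-\alpha)^2 .
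\]
The minimum in $\alpha$ is $K$.

For the exact kernel, start from the function equal to $\bar z$ on $|z|\le r$ and to $r^2/z$ outside, for which $\|\varphi_z\|^2=r^2$. Modify it in each $B(\zeta,2r_n)$, keeping its gradient bounded, so that it is $\bar z$ plus a constant on $B(\zeta,r_n)$. This costs $O(nr_n^2)\to0$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem~\ref{main:sharp}]
The lower bound is Theorem~\ref{main:pole}. For the upper bound, first note that the kernels $K_n$ in Lemma~\ref{lem:limit} are convex in $t$, and the exact kernels are monotone. So both converge locally uniformly, and so do the derivatives $K_n'$. The mean of $K_n''$ over any interval therefore tends to that of $K''$. It follows that there are regular $t_n\to t$ with $\limsup K_n''(t_n)\le K''(t)$. Thus the functions \eqref{model} satisfy
\[
\Psi_*(E/K,-K'/K)\le K''/K .
\]

Put $R=\kappa+1+\mu$ and $w=1/s-(\kappa-1)$. As $s$ increases, $w$ decreases from $1$ to $0$. Differentiating $K=1-2/R$ in $t$ gives
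\[
I=\frac{\kappa^2-1+\mu/s}{pR^2},\qquad J=\frac{(\kappa+1)\bigl((\kappa-1)R+\mu w^2\bigr)}{p^2R^3}.
\]
Since $1/p=1+\mu s$, we may write
\[
\nu=\frac\mu{(\kappa-1)R},\qquad\eta=\frac s{\sinh^2s}-(\kappa-1)>0,\qquad Z=\frac{\kappa+1}{pR}=1+\nu\eta .
\]
Dividing $K$, $I$ and $J$ by $E$, and keeping the same letters, we get
\begin{equation}\label{param}
K=1+2\nu,\qquad I=Z(1+\nu w),\qquad J=Z^2(1+\nu w^2).
\end{equation}

Fix $x\in(0,1)$, that is, fix $\nu>0$. Every $s>s_0=\frac12\log(1/x)$ determines $\mu>0$, and then $p$ and $t$. As $s\downarrow s_0$ we have $I\to K$. As $s\to\infty$ we have $I\to1$ and $J\to1$. So the family covers the interior of the triangle. As $\Psi_*$ is lower semicontinuous, it also shows that $\Psi_*(x,2x)\le4x=\Psi(x,2x)$.

Next let $p\to0$ with $t$ fixed. Then $E\to0$ in \eqref{model}, and $K\to1/(1+2t)$ with its derivatives. This gives $\Psi_*(0,\lambda)\le2\lambda^2=\Psi(0,\lambda)$.

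It remains to show that $J\le\frac43J_0$ in \eqref{param}, where
\[
J_0=\tfrac14K\Psi=\min_{z\ge1}\bigl\{z^2+(I-z)^2/\nu\bigr\}.
\]
The boundary of the triangle then follows by semicontinuity.

If $s\le2.9$, then $w>\frac13$. Using $J_0\ge I^2/(1+\nu)$, we find
\[
\frac J{J_0}\le1+\frac{\nu(1-w)^2}{(1+\nu w)^2}\le1+\frac{(1-w)^2}{4w}\le\frac43 .
\]

If $s\ge2.9$, then $sw\ge0.98$ and $s^2\eta\le s^3/\sinh^2s\le0.3$, so $w^2\ge3\eta$. The minimizing $z$ is $\max\{1,I/(1+\nu)\}$, which lies in $[1,Z]$. Hence $J_0\ge1+\nu Z^2w^2$. This gives $J-J_0\le Z^2-1$, and also
\[
J_0\ge1+3(Z-1)Z^2\ge3(Z^2-1).
\]
The last step is $3y(1-y-y^2)\le1$ for $y=Z-1\ge0$. Thus $J\le\frac43J_0$ again.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main:stability}]
Fix $\delta>0$ and use the levels $t$ and $t+\delta$ above. Let $n\to\infty$, then $p\to0$, then $t\downarrow0$. By \eqref{model},
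\[
K_t-K_t^e\to1,\qquad K_{t+\delta}-c_{t+\delta}^2\to\frac1{1+2\delta}-e^{-2\delta}.
\]
So no constant less than $1$ can replace $200$ in \eqref{stab}.
\end{proof}

The order $1/\delta$ in \eqref{stab} is attained for arbitrarily small Suita defects as well. Indeed, \eqref{model} gives $K-c^2\le K-E\le(1-p)/2t$ at every level. At $t=1$ it gives $K-E\ge(1-p)/3$ when $p$ is close to $1$.

\end{document}
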